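# An exact integral test for non-homogeneous random walks in cones

Claude

*Autonomous unpublished manuscript*

**Abstract.** MacPhee, Menshikov and Wade proved that a non-homogeneous random walk with drift $O(1/|x|)$ leaves every cone. We show that the true threshold is of order $\log\log|x|/|x|$, and we determine it exactly. Consider all processes in $\mathbb R^d$ with bounded second moments, ellipticity constant $\lambda$, and drift at most $g(|x|)/|x|$. All of them leave a cone of half-angle $\alpha$ almost surely if and only if
$$\int^\infty g(r)^{d-1}e^{-2\alpha g(r)/\lambda}\,\frac{dr}{r}=\infty .$$
We also find the smallest possible set of limit directions, give a sharp test for a limiting direction under radial drift, and prove polynomial tail bounds for exit times when the drift is $O(1/|x|)$. No Markov or lattice assumption is needed.

## 1. Introduction

Let $d\ge2$ and $\hat x=x/|x|$, with $\hat 0=0$. For a unit vector $u$ and $\alpha\in(0,\pi)$, let
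$$W(u,\alpha)=\{x\ne0:\angle(x,u)<\alpha\}.$$
We write $\tau$ for the first exit time from this cone.

### Previous results

MacPhee, Menshikov and Wade [1] consider Markov chains on subsets of $\mathbb Z^d$ with mean drift $\mu(x)$, under two assumptions.

* **(A1)** For some $\kappa>0$ and $k_0,n_0\in\mathbb N$, each displacement $\pm k_0e_i$ has probability at least $\kappa$ in $n_0$ steps, from every state.
* **(A2)** The increments have uniformly bounded second moments.

Their main theorem [1, Theorem 2.1] states that $|\mu(x)|=O(1/|x|)$ implies $\tau<\infty$ a.s. for every cone. In the other direction, [1, Theorem 2.2] gives a limiting direction when the radial drift is at least $c|x|^{-\beta}$ and the transverse drift is $O(|x|^{-\beta-\delta})$, where $\beta\in(0,1)$ and $c,\delta>0$.

Later work refines these two regimes.

* For drift $O(1/|x|)$, the paper [2] proves a polynomial tail bound for $\tau$ when $d=2$, the jumps are bounded, and $\alpha<\pi/2$. It leaves $\alpha\ge\pi/2$ open.
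* Denisov and Zhang [3] construct harmonic functions in cones for chains with asymptotically Brownian covariance and suitably small drift. They obtain exact tail asymptotics in the case of zero drift and identity covariance.
* Menshikov and Wade [4] find the rate of escape for drift of order $|x|^{-\beta}$.

To my knowledge, $O(1/|x|)$ has remained the weakest bound on the size of the drift known to force exit from cones, and the range between $|x|^{-1}$ and $|x|^{-\beta}$ has remained open.

### Setting

Let $(X_n)$ be an $\mathbb R^d$-valued process adapted to a filtration $(\mathcal F_n)$, with $X_0$ deterministic. Write $\mathbb P_n,\mathbb E_n$ for regular conditional laws and expectations given $\mathcal F_n$. Put $\Delta_n=X_{n+1}-X_n$ and $\mu_n=\mathbb E_n\Delta_n$. The following conditions are understood to hold a.s., for all $n$ and all unit vectors $v$.

* **(M)** $\mathbb E_n|\Delta_n|^2\le B$.
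* **(N)** For some $n_0$ and $\varepsilon>0$: $\ \mathbb P_n\big(v\cdot(X_{n+n_0}-X_n)\ge\varepsilon\big)\ge\varepsilon$.
* **(E$_\lambda$)** For some $m,K,r_0$, on $\{|X_n|\ge r_0\}$,
$$\mathbb E_n\Big[\big(v\cdot(X_{n+m}-X_n)\big)^2;\ |X_{n+m}-X_n|\le|X_n|^{1/2}\Big]\ge m\lambda-\frac{K}{\log|X_n|}.$$
* **(D$_g$)** For some $r_0$: $\ |\mu_n|\le g(|X_n|)/|X_n|$ on $\{|X_n|\ge r_0\}$.

Throughout, $\lambda>0$ and $g:[1,\infty)\to(0,\infty)$ is nondecreasing.

Condition (E$_\lambda$) only names a constant. Indeed, (M), (N) and Markov's inequality give, with $L^2=2n_0^2B/\varepsilon$,
$$\mathbb P_n\big(v\cdot(X_{n+n_0}-X_n)\ge\varepsilon,\ |X_{n+n_0}-X_n|\le L\big)\ge\varepsilon/2. \tag{1}$$
So (M) and (N) imply (E$_\lambda$) for some $\lambda>0$.

The chains of [1] satisfy (M), (N) and (E$_\lambda$) with $\lambda=2\kappa k_0^2/n_0$. Condition (E$_\lambda$) also holds whenever $\mathbb E_n\Delta_n\Delta_n^{\top}\ge\lambda I$ and $\mathbb E_n[|\Delta_n|^2\log(1+|\Delta_n|)]$ is bounded.

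Let $\mathcal D$ be the set of limits of $\hat X_n$ along subsequences on which $|X_n|\to\infty$. It is a closed subset of $\mathbb S^{d-1}$. For homogeneous walks this set is studied in [5]. Define
$$I_\alpha(g)=\int_1^\infty g(r)^{d-1}\exp\Big(-\frac{2\alpha g(r)}{\lambda}\Big)\frac{dr}{r}.$$

### New results

**Theorem 1 (integral test).** Suppose $g(r)=O(\log r)$.

**(a)** Let $X$ satisfy (M), (N), (E$_\lambda$) and (D$_g$). Let $\alpha\in(0,\pi]$ and suppose $I_\alpha(g)=\infty$.

1. If $\alpha<\pi$, then for each $u$ the set $\{X_n:n\ge0\}\setminus W(u,\alpha)$ is a.s. unbounded. In particular $\tau<\infty$ a.s.
2. Almost surely, $\mathcal D$ contains a closed spherical cap of angular radius $\alpha$.

**(b)** For each $u$ there is a uniformly elliptic nearest-neighbour Markov chain on $\sqrt{d\lambda}\,\mathbb Z^d$ that satisfies (M), (N), (E$_\lambda$), (D$_g$) and has the following properties for every $\alpha\in(0,\pi)$ with $I_\alpha(g)<\infty$.

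1. $\mathbb P_x(\tau=\infty)\to1$ as $x\to\infty$ in $W(u,\alpha/2)$.
2. From any starting point, a.s. $|X_n|\to\infty$ and $X_n\in W(u,\alpha)$ for all large $n$.

For $\lambda=1/d$, the chain in (b) lives on $\mathbb Z^d$ and satisfies (A1) and (A2). So the test is sharp within the class of [1]. The growth condition on $g$ is far above the threshold. It is not needed in (b), since $g$ can be replaced by $\min(g,1+\log r)$.

For example, write $\log_j$ for the $j$-fold iterated logarithm, and let
$$g(r)=\frac{\lambda}{2\alpha}\big(\log_2r+d\log_3r+p\log_4r\big)\quad\text{for large }r.$$
Then exit from $W(u,\alpha)$ is forced if and only if $p\le1$.

**Corollary 2.** Let
$$c_g=\liminf_{r\to\infty}\frac{g(r)}{\log\log r}\in[0,\infty],\qquad \alpha_*=\min\Big(\pi,\frac{\lambda}{2c_g}\Big),$$
where $g(r)=O(\log r)$. Under (M), (N), (E$_\lambda$) and (D$_g$), the set $\mathcal D$ a.s. contains a closed cap of radius $\alpha_*$. For the chain of Theorem 1(b), $\mathcal D$ a.s. equals the closed cap of radius $\alpha_*$ about $u$.

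This has three immediate consequences.

* If the drift is at most $\frac{\lambda}{2\pi}\frac{\log\log|x|}{|x|}$ for large $|x|$, the walk leaves every cone and hits every cone. The constant $\lambda/(2\pi)$ cannot be increased. In particular, $O(1/|x|)$ in [1, Theorem 2.1] can be replaced by $o(\log\log|x|/|x|)$, with no further assumption.
* A drift that is $O(\log\log|x|/|x|)$ never produces a limiting direction.
* If $g(r)/\log\log r\to\infty$, some drift bounded by $g(|x|)/|x|$ does produce one.

For essentially radial drift the threshold is different. Let $\mu_n^\perp$ be the component of $\mu_n$ orthogonal to $X_n$.

**Theorem 3 (radial drift).** Assume (M) and (N).

**(a)** Suppose $|\mu_n^\perp|\le C/|X_n|$, and (D$_g$) holds with $\int_1^\infty\frac{dr}{rg(r)}=\infty$. Then $\mathcal D=\mathbb S^{d-1}$ a.s.

**(b)** Let $\varphi>0$ be nonincreasing with $\int_1^\infty\varphi(r)\frac{dr}{r}<\infty$. Suppose
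$$\varphi(|X_n|)\,\mu_n\cdot\hat X_n\ge|X_n|^{-1}+|\mu_n^\perp|\quad\text{on }\{|X_n|\ge r_0\}.$$
Then a.s. $|X_n|\to\infty$ and $\hat X_n$ converges. The law of the limit has full support.

So if the radial drift is comparable to $g(r)/r$ and the transverse drift is $O(1/r)$, a limiting direction exists if and only if $\int^\infty dr/(rg(r))<\infty$. Theorem 2.2 of [1] is the case $\varphi(r)=Cr^{-\min(\delta,1-\beta)}$ of (b). Theorem 3 is a discrete, non-symmetric counterpart of March's test [6] for rotationally symmetric manifolds.

**Theorem 4 (tails).** Assume (M), (N) and $|\mu_n|\le C/|X_n|$. For every $\alpha\in(0,\pi)$ there is $\gamma>0$ such that $\mathbb P(\tau>n)=O(n^{-\gamma})$.

This removes the restrictions on dimension, jump size and angle from the upper bound in [2].

### Method

We use Lyapunov functions; see [7] for the general method. The guiding heuristic is as follows. In the coordinates $(\log|x|,\hat x)$, with the clock $\sum|X_n|^{-2}$, the direction sits in a potential well of depth at most $\alpha g$. It can be trapped only if this depth grows like the logarithm of the clock. The same mechanism gives the logarithmic cooling schedule in simulated annealing [8].

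The main step is Proposition 7. It constructs a bounded submartingale that captures both the exponential rate and the factor $g^{d-1}$, using only second moments.

Below, $r=|x|$, $s=\log r$ and $\theta=\angle(x,u)$. We write $\hat x=u\cos\theta+\omega\sin\theta$ with $\omega\perp u$ a unit vector, chosen arbitrarily if $\theta\in\{0,\pi\}$. We put $e_\theta=-u\sin\theta+\omega\cos\theta$. Positive constants $c,C$ may change from line to line.

## 2. Preliminaries

**Lemma 5.** Assume (M) and (N), and put $L'=L^2/\varepsilon$. For every $R>0$ and $z\in\mathbb R^d$ there are $j_0$ and $p>0$ such that
$$\mathbb P_n\big(|X_{n+j}-z|\le L'\text{ for some }0\le j\le j_0\big)\ge p\quad\text{on }\{|X_n|\le R\}.$$
Consequently $\mathcal D=\mathbb S^{d-1}$ a.s. on $\{\liminf|X_n|<\infty\}$, and $X$ is a.s. unbounded.

*Proof.* Suppose $|z-x|\ge L'$, and let $v$ be the direction of $z-x$. If $v\cdot y\ge\varepsilon$ and $|y|\le L$, then $|z-x-y|^2\le|z-x|^2-L^2$. Applying (1) at most $\lceil(R+|z|)^2/L^2\rceil$ times gives the first claim.

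By Lévy's zero–one law, a.s. on $\{\liminf|X_n|<\infty\}$ the process comes within $L'$ of every $z\in\mathbb Z^d$. The other claims follow. ∎

When a process tends to infinity, sums along its path are understood to start at a sufficiently large index.

**Lemma 6.** Let $(Y_k)$ be an adapted process satisfying (M). Suppose that $Y_k\cdot\mathbb E_k(Y_{k+1}-Y_k)\le G(|Y_k|)$ whenever $|Y_k|\ge r_0$, where $G\ge1$. Let $\psi:[0,\infty)\to(0,\infty)$ be nonincreasing with $\int_0^\infty\psi=\infty$. Then a.s. on $\{|Y_k|\to\infty\}$,
$$\sum_k\frac{G(|Y_k|)\,\psi(\log|Y_k|)}{|Y_k|^2}=\infty .$$

*Proof.* Put $\sigma(x)=\frac12\log(1+|x|^2)$ and $S_k=\int_0^{\sigma(Y_k)}\psi$. Concavity of the logarithm gives
$$\sigma(x+y)-\sigma(x)\le\frac{2x\cdot y+|y|^2}{2(1+|x|^2)} .$$
The primitive of $\psi$ is also concave, and $\sigma(x)\ge\log|x|$. Hence $\mathbb E_kS_{k+1}\le S_k+\epsilon_k$, where $\epsilon_k$ is a constant multiple of the $k$th summand when $|Y_k|$ is large, and a constant otherwise.

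A nonnegative process satisfying such an inequality converges to a finite limit a.s. on $\{\sum\epsilon_k<\infty\}$ (Robbins and Siegmund [9]). But $S_k\to\infty$ when $|Y_k|\to\infty$. ∎

**Smoothing.** Call $b:[1,\infty)\to(0,\infty)$ *regular* if it is smooth and nondecreasing, and its first three derivatives are bounded. In particular, a regular function is $O(s)$.

Suppose $g(r)=O(\log r)$, and let $\chi$ be a smooth probability density with compact support in $(0,\infty)$. Then
$$g_\chi(s)=\int g(e^{st})\chi(t)\,dt=\frac1s\int g(e^y)\chi(y/s)\,dy \tag{2}$$
is regular. The first formula gives monotonicity, and the second gives $g_\chi^{(j)}(s)=O(s^{1-j})$.

**The skeleton.** With $m$ as in (E$_\lambda$), put $Y_k=X_{km}$, $\Lambda=m\lambda$ and $B'=m^2B$. The process $Y$ satisfies (M) with constant $B'$, in the filtration $(\mathcal F_{km})$. Under (D$_g$), for $r=|X_n|$ large,
$$|\mathbb E_n(X_{n+m}-X_n)|\le\frac{m\,g(2r)}{r}+\frac{C(1+g(2r))}{r^2}. \tag{3}$$
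To see this, let $\delta_j=|X_{n+j}-X_n|$ for $j<m$, so that $\mathbb E_n\delta_j^2\le B'$. If $\delta_j\le r/2$, then $|\mu_{n+j}|\le g(2r)(1/r+2\delta_j/r^2)$. The complementary event has probability at most $4B'/r^2$, and $|\mu_{n+j}|\le\sqrt B$ always. Summing over $j$ gives (3).

When $\delta_j\le r/2$, the orthogonal projections onto $X_n^\perp$ and $X_{n+j}^\perp$ differ in norm by at most $C\delta_j/r$. The same argument therefore shows that
$$|\mu_n^\perp|\le C/|X_n|\ \text{ for all }n\quad\Longrightarrow\quad Y\text{ has transverse drift }O(1/|Y_k|). \tag{4}$$

## 3. A bounded submartingale

**Proposition 7.** Fix a regular $b$, constants $\Lambda,B',K>0$, a unit vector $u$, and $\beta\in(0,\pi)$. There are a bounded Borel function $V\ge0$ on $\mathbb R^d$ and constants $c,R>0$ with the following property. If $x\in W(u,\beta)$, $r\ge R$, and a random vector $Z$ satisfies
$$\mathbb E|Z|^2\le B',\qquad \inf_{|v|=1}\mathbb E\big[(v\cdot Z)^2;|Z|\le\sqrt r\big]\ge\Lambda-\frac Ks,\qquad|\mathbb EZ|\le\frac{\Lambda b(s)}{2r}, \tag{5}$$
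then
$$\mathbb EV(x+Z)-V(x)\ge\frac c{r^2}\Big(b(s)^de^{-\beta b(s)}+e^{-(\beta-\theta)b(s)}\Big). \tag{6}$$
If $b$ is constant, the last condition in (5) is needed only for the component of $\mathbb EZ$ orthogonal to $x$.

*Proof.*

**Step 1: the profile.** Define $H$ on $[0,\infty)$ by $H(0)=1$ and
$$H'(t)=t^{2-d}e^t\int_0^ty^{d-2}e^{-y}\,dy=(d-2)!\sum_{j\ge0}\frac{t^{j+1}}{(j+d-1)!}.$$
Then
$$H''+\frac{d-2}{t}H'=1+H',\qquad H\asymp1+H'\asymp(1+t)^{2-d}e^t. \tag{7}$$
The power series of $H$ has nonnegative coefficients and no linear term. So $h(w)=H(|w|)$ is convex and $C^2$ on $u^\perp\cong\mathbb R^{d-1}$. For $w\ne0$, its derivatives of order at most three are bounded by $Ch(w)$: use the series near $0$ and (7) elsewhere. Also $h(w')\le Ch(w)$ when $|w'-w|\le1$.

Let $M\ge1$ be a constant to be chosen. For $r\ge e$ put
$$a=b(s)+M,\qquad A=a^{d-2}e^{-\beta a},\qquad U(x)=A\,H(a\theta),$$
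and put $U=0$ for $r<e$. **Until $M$ is chosen, all constants are independent of $M$.** The meaning of "$r$ large" may depend on $M$. For $r$ large we have $a\le Cs$ and $a^2\le\sqrt r$.

By (7) and $a\ge1$, there is a constant $U_0$ such that
$$c\,e^{-(\beta-\theta)a}\le U(x)\le U_0\qquad(x\in W(u,\beta),\ r\ge e). \tag{8}$$

**Step 2: an expansion valid for every jump.** Fix $x\in W(u,\beta)$ with $r$ large. Functions written without an argument are evaluated at $x$, and $H$ and its derivatives at $t=a\theta$.

The map $z(x)=\theta\omega$ gives normal coordinates on the sphere about $u$. It is smooth and homogeneous of degree $0$ on $\{\theta<\pi\}$. With $w=az$ we have $U=Ah(w)$.

Choose $\eta\in(0,\frac12)$, depending only on $\beta$, such that $|y|\le\eta r$ implies $\theta(x+y)\le(\beta+\pi)/2$. Since $a\ge1$ and $a',a''$ are bounded, throughout this ball about $x$ we have
$$|D^jw|\le Ca\,r^{-j},\qquad|D^jA|\le CA\,r^{-j}\qquad(j=1,2), \tag{9}$$
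where $a$ and $A$ on the right are the values at $x$.

Define
$$q=\nabla U(x),\qquad Q(y)=A\,D^2h(w)[Dw\,y,\,Dw\,y].$$
The quadratic form $Q$ is nonnegative, and $Q(y)\le Ca^2U|y|^2/r^2$. Since $\partial_\theta U=AaH'$ and $|\partial_sU|\le CU$,
$$r|q|\le AaH'+CU\le CaU. \tag{10}$$

The derivative $Dw$ maps $e_\theta$ to $a\omega/r$. It maps each vector $v$ orthogonal to $u$ and $\omega$ to $a\theta v/(r\sin\theta)$. Dropping the nonnegative radial contribution to the trace and using (7), we get
$$r^2\operatorname{tr}Q\ge Aa^2\Big(H''+(d-2)\frac{\theta^2}{\sin^2\theta}\frac{H'}{t}\Big)\ge Aa^2(1+H'). \tag{11}$$
At $\theta=0$ this holds by continuity.

We claim that there is $C_1$ such that, **for all** $y\in\mathbb R^d$,
$$U(x+y)-U(x)\ge\xi(y):=q\cdot y+\tfrac12Q(y)\mathbf 1_{\{|y|\le\sqrt r\}}-C_1aU\frac{|y|^2}{r^2}. \tag{12}$$

If $|y|>\eta r$, this follows from $U(x+y)\ge0$ and (10).

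If $|y|\le\eta r$, put $\delta=w(x+y)-w(x)$. By (9), $\delta=Dw\,y+O(a|y|^2/r^2)$. By convexity,
$$h(w+\delta)=h(w)+\nabla h(w)\cdot\delta+\rho\quad\text{with }\rho\ge0.$$
Multiplying by $A(x+y)=A+\nabla A\cdot y+O(A|y|^2/r^2)$ gives
$$U(x+y)=U+q\cdot y+A(x+y)\rho+O(aU|y|^2/r^2).$$
This proves (12) for $\sqrt r<|y|\le\eta r$.

Finally, if $|y|\le\sqrt r$, then $|\delta|\le1$, and Taylor's theorem gives
$$A(x+y)\rho=\tfrac12Q(y)+O(a^3U|y|^3/r^3).$$
The error is $O(aU|y|^2/r^2)$ because $a^2\le\sqrt r$. This proves (12).

**Step 3: truncation.** The function $U$ may be unbounded outside the cone. We exponentiate it and then truncate; the convexity gained pays for the truncation. Put
$$J=\max(2,6B'/\Lambda),\qquad V=\min\big(e^U,(1+J)e^{U_0}\big).$$
By (8) and (12), $V(x)=e^{U(x)}\ge1$ and
$$V(x+y)/V(x)\ge\min(e^{\xi(y)},1+J).$$

Suppose $|y|\le\sqrt r$. For $r$ large we have $|\xi|\le1$, so the minimum equals $e^\xi$, and $e^\xi\ge1+\xi+\xi^2/3$. Also
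$$\xi^2\ge(q\cdot y)^2-2|q\cdot y|\,|\xi-q\cdot y|\ge(q\cdot y)^2-Ca^3U^2|y|^3/r^3 .$$
Using $U\le U_0$ and $a^2\le\sqrt r$, we obtain
$$V(x+y)/V(x)\ge1+\xi(y)+\tfrac13(q\cdot y)^2-CaU|y|^2/r^2.$$

Suppose $|y|>\sqrt r$. Then $\xi\le q\cdot y$, so $(\xi-J)^+\le(q\cdot y)^2/J$. Hence
$$V(x+y)/V(x)\ge1+\min(\xi,J)\ge1+\xi(y)-(q\cdot y)^2/J .$$

Now take expectations. For $r$ large, $\Lambda-K/s\ge\Lambda/2$. By (5), the two terms containing $(q\cdot Z)^2$ together contribute at least $|q|^2(\Lambda/6-B'/J)\ge0$. Therefore
$$\frac{\mathbb EV(x+Z)}{V(x)}-1\ge q\cdot\mathbb EZ+\tfrac12\mathbb E\big[Q(Z);|Z|\le\sqrt r\big]-\frac{CaU}{r^2}. \tag{13}$$

**Step 4: choice of $M$.** Since $Q$ is nonnegative, diagonalising it and using (5) gives
$$\mathbb E[Q(Z);|Z|\le\sqrt r]\ge(\Lambda-K/s)\operatorname{tr}Q.$$
By (10), (11) and $b=a-M$, the right side of (13), multiplied by $r^2$, is at least
$$-\frac\Lambda2(a-M)AaH'+\frac12\Big(\Lambda-\frac Ks\Big)Aa^2(1+H')-CaU .$$
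Since $a\le Cs$ and $U\asymp A(1+H')$, this is at least
$$\frac\Lambda2Aa(a+MH')-C_2Aa(1+H'),$$
with $C_2$ independent of $M$.

Choose $M=\max(1,4C_2/\Lambda)$. As $a\ge M$, the last expression is at least
$$\frac\Lambda4Aa(a+MH')\ge c\,(Aa^2+U).$$
Together with $V(x)\ge1$, (8) and $a=b+M$, this proves (6).

The mean $\mathbb EZ$ entered only through $q\cdot\mathbb EZ$. If $b$ is constant then $q\perp x$, which gives the last assertion. ∎

We record the consequence that we need. Suppose that the conditional law of $Y_{k+1}-Y_k$ satisfies (5) at $x=Y_k$ whenever $|Y_k|$ is large. Write $b_k=b(\log|Y_k|)$ and $\theta_k=\angle(Y_k,u)$. Then, **a.s. on the event that $|Y_k|\to\infty$ and $Y_k\in W(u,\beta)$ for all large $k$,**
$$\sum_k\frac{b_k^de^{-\beta b_k}+e^{-(\beta-\theta_k)b_k}}{|Y_k|^2}<\infty. \tag{14}$$
Indeed, take $R$ large, and let $T_j$ be the first $k\ge j$ with $Y_k\notin W(u,\beta)$ or $|Y_k|<R$. By (6), the sum over $j\le k<T_j$ has expectation at most $c^{-1}\sup V$. On the event in question, $T_j=\infty$ for some $j$.

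## 4. Proof of Theorem 1(a)

By Lemma 5, both conclusions hold a.s. on $\{\liminf|X_n|<\infty\}$. We may therefore work on $\{|X_n|\to\infty\}$.

In (2), take $\chi$ supported in $[2,3]$, and put $b=\frac2\lambda(g_\chi+1)$. Then $b$ is regular, and
$$\tfrac2\lambda\big(g(e^{2s})+1\big)\le b(s)\le\tfrac2\lambda\big(g(e^{3s})+1\big).$$
By the lower bound, (3) and (E$_\lambda$), the skeleton $Y$ satisfies (5) far from the origin. Moreover,
$$\int_1^\infty b^{d-1}e^{-\alpha b}\,ds=\infty.$$
This is clear if $g$ is bounded. Otherwise it follows from the upper bound on $b$ and $I_\alpha(g)=\infty$, because $t^{d-1}e^{-\alpha t}$ decreases for $t\ge(d-1)/\alpha$.

Apply Lemma 6 with $G(r)=1+\Lambda b(\log r)/2$ and
$$\psi=\tilde b^{\,d-1}e^{-\alpha\tilde b},\qquad\tilde b(s)=b(\max(s,1))+(d-1)/\alpha.$$
Here $G\asymp b$ and $\psi\asymp b^{d-1}e^{-\alpha b}$. We obtain, a.s.,
$$\sum_kp_k=\infty,\qquad\text{where }p_k=\frac{b_k^de^{-\alpha b_k}}{|Y_k|^2}. \tag{15}$$

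**Part 1.** If $Y_k\in W(u,\alpha)$ for all large $k$, then (14) with $\beta=\alpha$ contradicts (15). So $Y_k$ is outside the cone infinitely often, while $|Y_k|\to\infty$.

**Part 2.** Let $\Sigma$ be a countable dense subset of the sphere. Discard a null set so that the implication (14) holds for all pairs $(u,\beta)=(-v,\pi-\delta)$ with $v\in\Sigma$ and $\delta\in(0,\pi)$ rational.

By (15) and compactness, there is a random $v_*\in\mathbb S^{d-1}$ such that $\sum_kp_k\mathbf 1\{\hat Y_k\in O\}=\infty$ for every neighbourhood $O$ of $v_*$.

Let $v\in\Sigma$ with $\angle(v,v_*)<\alpha$, and suppose $v\notin\mathcal D$. Then for some small rational $\delta>0$, we have $Y_k\in W(-v,\pi-\delta)$ for all large $k$. For this cone, $\beta-\theta_k=\angle(Y_k,v)-\delta$. So whenever $\angle(Y_k,v)<\alpha$,
$$e^{-(\beta-\theta_k)b_k}\ge e^{\delta b_k}e^{-\alpha b_k}\ge c\,b_k^de^{-\alpha b_k}.$$
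The open cap of radius $\alpha$ about $v$ is a neighbourhood of $v_*$. Hence the series (14) diverges, a contradiction.

Thus $\mathcal D$ contains a dense subset of the cap of radius $\alpha$ about $v_*$. Since $\mathcal D$ is closed, it contains the closed cap. ∎

## 5. Sharpness

### Proof of Theorem 1(b)

If $g$ is bounded, every $I_\alpha(g)$ is infinite and simple random walk will do. So assume $g\to\infty$.

In (2), take $\chi$ supported in $[\frac12,1]$, and put $b=\frac2\lambda g_\chi$. Then $b$ is regular and
$$\tfrac2\lambda g(e^{s/2})\le b(s)\le\tfrac2\lambda g(e^s).$$
In particular $b\to\infty$, and $I_\alpha(g)<\infty$ implies $\int^\infty b^{d-1}e^{-\alpha b}\,ds<\infty$.

**The chain.** Put $\mu(x)=0$ for $r<r_0$. For $r\ge r_0$ put
$$\mu(x)=\frac{\lambda b(s)}{2r}\times\begin{cases}\hat x,&b(s)\theta\le2,\\-e_\theta,&b(s)\theta>2.\end{cases}$$
Thus the drift points outwards near the axis, and towards the axis elsewhere. With $\ell=\sqrt{d\lambda}$, let the chain jump from $x$ to $x\pm\ell e_i$ with probability
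$$\frac1{2d}\pm\frac{\mu(x)\cdot e_i}{2\ell}.$$
For $r_0$ large, these probabilities are at least $1/(4d)$. The increments are bounded, with mean $\mu(x)$ and second-moment matrix $\lambda I$. So (M), (N), (E$_\lambda$) and (D$_g$) hold. The chain does not depend on $\alpha$.

**A supermartingale.** Fix $\alpha\in(0,\pi)$ with $I_\alpha(g)<\infty$. Choose a smooth, positive, nondecreasing function $P$ on $[0,\infty)$ that is constant near $0$ and has $P'(t)=t^{2-d}e^t$ for $t\ge1$. Then $P\asymp(1+t)^{2-d}e^t$, and $|P^{(j)}|\le CP$ for $j\le3$. For $t\ge1$,
$$P''+\frac{d-2}tP'=P',\qquad 1+P\le CP'. \tag{16}$$

For constants $M,\Gamma>0$ to be chosen, set
$$a=b-M,\qquad A=a^{d-2}e^{-\alpha a},\qquad U=A\,P(a\theta),\qquad F=U+\Gamma\int_s^\infty aA\,ds'.$$
We only consider $r$ so large that $a\ge b/2\ge1$. The integral is finite. The constants $C$ below do not depend on $M$ or $\Gamma$.

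Let $x\in W(u,\alpha)$ with $r$ large, and put $t=a\theta$. Within distance $\ell$ of $x$,
$$|D^3F|\le C(a^3U+\Gamma aA)/r^3.$$
There is no singularity on the axis: derivatives of $\theta$ appear only where $\theta\ge c/a$, and there $|D^j\theta|\le Ca^{j-1}r^{-j}$.

The Laplacian of $F$ is given by
$$r^2\nabla^2F=F_{ss}+(d-2)F_s+F_{\theta\theta}+(d-2)\cot\theta\,F_\theta .$$
We have $\cot\theta\le1/\theta$, $F_\theta\ge0$, and $|F_s|+|F_{ss}|\le C(U+\Gamma aA)$. Taylor's theorem therefore gives
$$\mathcal L:=r^2\big(\mathbb E_xF(X_1)-F(x)\big)\le r^2\mu\cdot\nabla F+\frac\lambda2Aa^2\Big(P''+\frac{d-2}tP'\Big)+C(U+\Gamma aA).$$

If $b\theta>2$, then $t>1$ and $r^2\mu\cdot\nabla F=-\frac\lambda2(a+M)AaP'$. By (16),
$$\mathcal L\le\Big(-\frac\lambda2M+C_3(1+\Gamma)\Big)AaP'.$$

If $b\theta\le2$, then $t\le2$ and $r^2\mu\cdot\nabla F=\frac\lambda2bF_s\le\frac\lambda2b(CA-\Gamma aA)$. Since $a\le b\le2a$,
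$$\mathcal L\le\Big(-\frac\lambda2\Gamma+C_3+\frac{C_3\Gamma}{a}\Big)Aa^2.$$

Here $C_3$ is independent of $M$ and $\Gamma$. Choose $\Gamma=4C_3/\lambda$, and then $M=2C_3(1+\Gamma)/\lambda$. Finally choose $R$ so large that the preceding estimates hold, and $a\ge\Gamma$, for $r\ge R-\ell$. Then $\mathcal L\le0$ on $\Omega=W(u,\alpha)\cap\{r>R\}$.

**Part 1.** When the chain leaves $\Omega$, there are two possibilities.

* We have $\theta\ge\alpha$. Then $F\ge AP(a\alpha)\ge c$.
* We have $R-\ell<r\le R$. Then $F\ge\Gamma\int_{\log R}^\infty aA\,ds>0$.

So $F$ is at least some $c_0>0$ at the exit point. On the other hand, $F(x)\to0$ as $x\to\infty$ in $W(u,\alpha/2)$. Optional stopping gives
$$\mathbb P_x(X\text{ ever leaves }\Omega)\le F(x)/c_0\longrightarrow0\qquad(x\to\infty\text{ in }W(u,\alpha/2)). \tag{17}$$

**Part 2.** We first show that $X$ a.s. visits $W(u,\alpha/2)$ at arbitrarily large radii. By Lemma 5, it suffices to rule out that $|X_n|\to\infty$ with $\theta(X_n)\ge\alpha/2$ for all large $n$.

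The normal coordinate about $-u$ is $z^-=(\pi-\theta)\omega$. It is smooth on $\{\theta>0\}$, and $\theta=\pi-|z^-|$. Expanding the right side of the inequality $|z^-(x+y)|\ge\omega(x)\cdot z^-(x+y)$ gives
$$\theta(x+y)\le\theta(x)+\frac{e_\theta\cdot y}r+\frac C{r^2}\qquad(\theta(x)\ge\alpha/2,\ |y|\le\ell,\ r\text{ large}).$$
This includes the case $\theta(x)=\pi$.

In this region $\mu=-\lambda b\,e_\theta/(2r)$. Hence $f=\theta+\log r$ has drift at most $(C-\lambda b/2)/r^2$, which is negative for $r$ large. Started at any fixed time and stopped on leaving the region, $f(X_n)$ is a nonnegative supermartingale. So it cannot tend to infinity, which proves the claim.

By (17) and the strong Markov property, a.s. $X_n\in W(u,\alpha)$ for all large $n$. Then $\mathcal D\ne\mathbb S^{d-1}$, and Lemma 5 gives $|X_n|\to\infty$. ∎

### Proof of Corollary 2

Let $0<\alpha<\lambda/(2c_g)$. There are $\delta>0$ and $r_j\to\infty$ with $2\alpha g(r_j)/\lambda\le(1-\delta)\log\log r_j$. Integrating over $[1,r_j]$ and using monotonicity,
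$$I_\alpha(g)\ge g(1)^{d-1}(\log r_j)^\delta\to\infty.$$
So $\mathcal D$ a.s. contains caps of every radius less than $\alpha_*$. By compactness it contains one of radius $\alpha_*$. If $\alpha_*=0$, this only says that $\mathcal D\ne\emptyset$, which follows from Lemma 5.

Let $\alpha>\lambda/(2c_g)$. The integrand of $I_\alpha(g)$ is then $O(r^{-1}(\log r)^{-1-\delta})$ for some $\delta>0$, so $I_\alpha(g)<\infty$. Hence, for the chain of Theorem 1(b), $\mathcal D$ lies in the closed cap of radius $\alpha_*$ about $u$. It also contains a cap of that radius, so it equals this cap. ∎

## 6. Proofs of Theorems 3 and 4

Recall that (M) and (N) imply (E$_\lambda$) for some $\lambda>0$. Let $Y$ be the corresponding skeleton.

### Proof of Theorem 3(a)

By Lemma 5 we may work on $\{|X_n|\to\infty\}$. By (3), Lemma 6 applies with $G(r)=C(1+g(2r))$ and $\psi(s)=1/G(e^s)$. It gives $\sum|Y_k|^{-2}=\infty$.

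By (4), Proposition 7 applies with a large constant $b$. Then (14) shows that, for each $u$ and $\beta<\pi$, a.s. $Y_k\notin W(u,\beta)$ infinitely often. Taking a countable dense set of pairs $(u,\beta)$ gives $\mathcal D=\mathbb S^{d-1}$. ∎

### Proof of Theorem 3(b)

Since $\sum_{k\ge0}\varphi(e^k)<\infty$, there are positive $c_k\to\infty$ with $\sum c_k\varphi(e^k)<\infty$. Take a smooth, compactly supported $\zeta\ge\mathbf 1_{[0,1]}$, and put
$$\varphi_1(s)=\sum_{k\ge0}c_k\varphi(e^k)\zeta(s-k),\qquad f(x)=\int_{\log|x|}^\infty\varphi_1 .$$
Then $\varphi_1$ is integrable, $\varphi_1$ and $\varphi_1'$ are bounded, and $\varphi_1(s)/\varphi(e^s)\to\infty$. The function $f$ is positive and bounded, and it decreases to $0$ as $|x|\to\infty$.

For both $\Phi=f$ and $\Phi(x)=\hat x$, and for all $y$,
$$|\Phi(x+y)-\Phi(x)|\le\frac{C|y|}r,\qquad|\Phi(x+y)-\Phi(x)-D\Phi(x)y|\le\frac{C|y|^2}{r^2}.$$
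This follows from Taylor's theorem for $|y|\le r/2$, and from boundedness otherwise.

Put $\rho_n=|X_n|^{-2}+|\mu_n^\perp|/|X_n|$. For every sufficiently large $R$, on $\{|X_n|\ge R\}$,
$$\mathbb E_nf(X_{n+1})-f(X_n)\le-\frac{\varphi_1(\log|X_n|)}{\varphi(|X_n|)}\rho_n+C\rho_n\le-\rho_n,$$
$$|\mathbb E_n(\hat X_{n+1}-\hat X_n)|+\mathbb E_n|\hat X_{n+1}-\hat X_n|^2\le C\rho_n .$$

Let $S$ be a stopping time, and let $T$ be the first $n\ge S$ with $|X_n|<R$. On $\{S<\infty,\ |X_S|\ge R\}$, the first inequality gives
$$\mathbb P_S(T<\infty)\le\frac{f(X_S)}{f(Re_1)},\qquad\mathbb E_S\sum_{S\le n<T}\rho_n\le f(X_S).$$
By the second inequality, the Doob decomposition of $(\hat X_{n\wedge T})_{n\ge S}$ has an $L^2$-bounded martingale part and a predictable part of integrable variation. So this process converges a.s., and
$$\mathbb E_S\big|\lim_n\hat X_{n\wedge T}-\hat X_S\big|\le C\big(f(X_S)+f(X_S)^{1/2}\big).$$

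By Lemma 5, the exit time $S$ from any ball is finite. Letting the radius of the ball grow, we see that a.s. $\hat X_n$ converges and $|X_n|\ge R$ eventually. Since $R$ is arbitrary, $|X_n|\to\infty$.

Lemma 5 also shows that, for any direction $v$ and any $t$, the process comes within $L'$ of $tv$ with positive probability. Take $S$ to be the first such time, with $t$ large. The bounds above show that the limit lies in any given neighbourhood of $v$ with positive probability. ∎

### Proof of Theorem 4

Put
$$t_k=(1+|Y_k|^2)^{-1},\qquad T_k=\sum_{j<k}t_j,\qquad T=\sum_{k:\,km<\tau}t_k.$$
By (3), Proposition 7 applies with a constant $b$ and $\beta=\alpha$. So on $\{km<\tau\}$, the drift of $V(Y_k)$ is at least $ct_k-C\mathbf 1\{|Y_k|<R\}$.

Apply Lemma 5 with a point $z$ at distance more than $L'$ from the cone. It shows that, from any time on, the conditional expected number of visits to $\{|x|<R\}$ before $\tau$ is at most $(j_0+1)/p$. Since $V$ is bounded, there is $C_4$ such that
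$$\mathbb E_{jm}\sum_{k\ge j,\ km<\tau}t_k\le C_4\quad\text{for all }j.$$
Since $t_k\le1$, applying Markov's inequality each time the partial sums pass a multiple of $2C_4+1$ gives
$$\mathbb P\big(T>i(2C_4+1)\big)\le2^{-i}\qquad(i\in\mathbb N). \tag{18}$$

By (3), $|Y_k|^2$ has drift at most some $C_5>0$. Therefore $(1+|Y_k|^2)e^{-C_5T_k}$ is a nonnegative supermartingale.

Suppose $k$ is large and $T_k\le(\log k)/(4C_5)$. Then $1+|Y_j|^2\ge\sqrt k$ for some $j<k$, since otherwise $T_k>\sqrt k$. At that time the supermartingale is at least $k^{1/4}$. Since $T\ge T_k$ on $\{\tau>km\}$, the maximal inequality gives
$$\mathbb P(\tau>km)\le\mathbb P\Big(T>\frac{\log k}{4C_5}\Big)+\frac{1+|X_0|^2}{k^{1/4}}.$$
By (18), the right side is $O(k^{-\gamma})$ for some $\gamma>0$. ∎
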